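\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\TV}{TV}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\primitive}[2]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{#1\\[2pt]#2}}\par\medskip}

\begin{document}

\title[Fixed Points in Block-Maximum Norms]{Fixed Points in Polyhedral Block-Maximum Norms\\ in Polynomial Time}
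\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximate fixed points of maps that are nonexpansive in the maximum norm can be computed in polynomial time, by a recent result of OpenAI. The algorithm combines unreliable guesses by taking their coordinatewise median. This step is tied to the geometry of the cube. It already fails when every coordinate is replaced by a probability distribution on three outcomes.

We give a deterministic polynomial-time algorithm for block-maximum norms, in which every coordinate is replaced by a vector from a fixed polyhedral normed space. The number of blocks, their weights and the accuracy are part of the input. The search is run with centerpoints in place of medians, and its predictions are rewarded at uneven odds which are read off from a finite family of cones. As an application, we compute equilibria of $n$ interacting distributions on a fixed finite set in time polynomial in $n$ and $\log(1/\varepsilon)$, throughout the closed region defined by Dobrushin's condition.
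\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{block-maximum norm} measures a tuple of vectors by its longest member. Let $|\cdot|$ be a norm on $\R^d$, and let $\omega_1,\dots,\omega_n$ be positive weights. For $x=(x_1,\dots,x_n)\in(\R^d)^n$, we set
\[
\|x\|_\omega:=\max_{i}\frac{|x_i|}{\omega_i}.
\]
Let $P=K_1\times\dots\times K_n$ be a product of polytopes in $\R^d$. A map $F:P\to P$ is \emph{nonexpansive} if $\|F(x)-F(y)\|_\omega\le\|x-y\|_\omega$ for all $x,y\in P$. Such a map has a fixed point by Brouwer's theorem. The algorithmic problem is to find an \emph{$\varepsilon$-fixed point}, i.e., a point $x\in P$ with $\|F(x)-x\|_\omega\le\varepsilon$, given an oracle which evaluates $F$.

Block-maximum norms are a standard framework for systems of many agents, each of which updates a small state in response to the others \cite[Chapter~3]{BT89}. For $d=1$, the problem contains the stochastic games of Shapley \cite{Sha53} and Condon \cite{Con92}, and hence mean payoff games and parity games. Larger blocks appear as soon as an agent holds a mixed strategy or a belief. Iterating a damped version of $F$ finds an $\varepsilon$-fixed point after a number of steps polynomial in $1/\varepsilon$ and the diameter of $P$. The question is whether time polynomial in $n$ and $\log(1/\varepsilon)$ is enough.

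\para{The maximum norm}
For $d=1$, Chen, Li and Yannakakis \cite{CLY25} showed that polynomially many evaluations suffice, although their query points take exponential time to compute. A quasi-polynomial algorithm was given by Soleymani and Farina \cite{SF26}, and a polynomial one by OpenAI \cite[Section~6]{Ope26}. We refer to Fearnley \cite{Fea26} for an exposition of the latter, and to Comin \cite{Com26} for a sharper analysis.

\para{Other norms}
The Euclidean case is solved by the ellipsoid method \cite{STW93}. For $\ell_p$ norms, Haslebacher et al.~\cite{HLSW25} proved a polynomial query bound by means of a generalized centerpoint theorem. Polynomial running time was achieved by Daskalakis, Farina and Zhang \cite{DFZ26} for even $p$, and by Fan and Kim \cite{FK26} for every fixed $p$ on the cube. These two algorithms use that the $p$th power of the norm is a sum over the coordinates, which is not the case for block-maximum norms.

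If $|\cdot|$ is polyhedral, then $P$ embeds isometrically into a cube with the maximum norm. One might hope to extend $F$ to this cube by a nonexpansive retraction onto $P$. Such a retraction rarely exists. A finite-dimensional normed space is a nonexpansive retract of every metric space containing it only if its unit ball is a parallelepiped \cite{Nac50}, and the same obstacle appears on very simple domains.

\begin{exa}\label{ex:simplex}
Let $\Delta_3\subset\R^3$ be the probability simplex, on which the maximum norm measures total variation distance. The point $(\frac12,\frac12,\frac12)$ is at distance $\frac12$ from all three vertices. No point of $\Delta_3$ is this close to all three, since its coordinates would have to sum to at least $\frac32$. So there is no nonexpansive retraction from $[0,1]^3$ onto $\Delta_3$. Note also that the coordinatewise median of the three vertices is the origin, where a map on $\Delta_3$ cannot be evaluated.
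\end{exa}

To our knowledge, no polynomial-time algorithm was known even for $P=(\Delta_3)^n$.

\para{Our contribution}
We solve the problem for every fixed rational polyhedral norm on the blocks. Fix a finite set $\Phi=-\Phi\subset\Z^d\setminus\{0\}$ which spans $\R^d$, and let
\[
|z|:=\max_{\varphi\in\Phi}\ip{\varphi}{z}.
\]
Fix also an integer matrix $M$ with $d$ columns. A \emph{block} is a nonempty bounded set of the form $\{z\in\R^d:Mz\le b\}$ with $b$ rational. The oracle receives a rational point $x\in P$ and an integer $m$, and returns every coordinate of $F(x)$ as a multiple of $2^{-m}$ with error at most $2^{-m}$.

\begin{thm}\label{thm:main}
For every fixed $\Phi$ and $M$, there is a deterministic algorithm with the following guarantee. Its input consists of blocks $K_1,\dots,K_n$, rational weights $\omega_1,\dots,\omega_n>0$ and a rational $\varepsilon\in(0,1)$, of total encoding length $L$, together with an oracle for a nonexpansive map $F:P\to P$. It returns an $\varepsilon$-fixed point of $F$ using $n^{O(1)}L$ oracle calls and $L^{O(1)}$ time.
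\end{thm}

The theorem covers, for instance, the following settings for every fixed $q$:
\begin{itemize}
\item $n\times q$ matrices with bounded entries, under the maximum absolute row sum;
\item $n$-tuples of distributions on $q$ outcomes, under the maximum total variation distance;
\item products of $n$ copies of a fixed rational polytope, under the ordinary maximum norm.
\end{itemize}

The exponents depend on $\Phi$ and $M$. They are very large, and we do not try to optimize them. Our proof does not cover Euclidean blocks (see Remark~\ref{rem:curved}) or blocks of growing dimension. We leave these cases open.

\subsection{Searching without Medians}\label{sec:techniques}

Our algorithm follows the recursive search of OpenAI \cite{Ope26}, as presented in \cite{Fea26}. A population of weighted \emph{experts} proposes a point. Each expert guesses a constant number of linear measurements of the fixed point. A recursive call tries to return a better point, which is used to reward and penalize the experts. The call puts only a small fraction of their weight at risk, and if it fails, then the correct experts recover much more than they risked. At depth $O(\log n)$, the proposals on the recursion stack are merged into one point. The experts, their thresholds, the sharing of weight between calls and the reweighting argument in Section~\ref{sec:analysis} all come from that work. The idea of testing one recursive call against a whole range of thresholds is due to Comin \cite{Com26}.

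There are two steps which use the geometry of the cube. The first is the merging of proposals. If a majority of some points lie in a cube, then so does their coordinatewise median. For other balls, we merge by taking a centerpoint in every block. This tolerates only a fraction $1/(d+1)$ of bad points, so each proposal has to be much more reliable. We obtain such proposals by letting each expert make more guesses. It is essential that the centerpoints are taken block by block, as the number of guesses is exponential in the dimension in which they are taken.

The second step is the choice of a proposal at which the experts cannot gain weight collectively. On a line, the experts who predict the two possible directions can be given equal weight. In a block, a single direction may satisfy most of the experts, and may do so by an arbitrarily small margin. We show that a proposal minimizing a natural convex function still leaves a constant fraction of the predicting weight on the losing side (Lemma~\ref{lem:balance}). The constant comes from the generators of finitely many cones, and it determines the odds at which predictions are rewarded.

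\para{Paper organization}
Section~\ref{sec:prelim} introduces the hidden point problem and centerpoints. The search is described in Section~\ref{sec:search}, and its correctness is proved in Section~\ref{sec:analysis}. In Section~\ref{sec:implementation}, we implement it in polynomial time, prove Theorem~\ref{thm:main}, and apply it to interacting distributions.

\section{Preliminaries on Block Norms and Centerpoints}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. All hidden constants may depend on $\Phi$ and $M$. Multiplying a block by a positive rational gives another block. Hence, until Section~\ref{sec:nonexpansive}, we take all weights $\omega_i$ to be $1$ and write $\|\cdot\|$ for the norm.

A \emph{slot} is a pair $u=(i,\varphi)\in[n]\times\Phi$. We identify it with the linear function $u(x):=\ip{\varphi}{x_i}$. Let $U$ be the set of slots and $N:=|U|=n|\Phi|$. Then $\|x\|=\max_{u\in U}u(x)$.

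\subsection{The Hidden Point Problem}

An instance of the \emph{hidden point problem} consists of a product $P$ of $n$ blocks and an integer $T\ge3$, of total encoding length $L$. There is an unknown point $h\in P$. The \emph{error} of $x\in P$ at a slot $u$, and its overall error, are
\[
\err_u(x):=u(x)-u(h),\qquad \err(x):=\max_{u\in U}\err_u(x)=\|x-h\|.
\]
The goal is to find $x\in P$ with $\err(x)\le T$. The only access to $h$ is through the following primitive.

\primitive{\textsc{Improve}$(z)$}{Given a rational point $z\in P$, return a rational point $y\in P$ such that $\err(y)\le\max\{\err(z),T\}-3$.}

We assume that the answers have encoding length $L^{O(1)}$, independently of $z$. Throughout, $A$ denotes a positive integer such that $|u(x)|\le A$ for all $u\in U$ and $x\in P$. Since $M$ is fixed, we can compute such an integer with $\log A=O(L)$ from the vertices of the blocks. Repeatedly applying \textsc{Improve} solves the problem in $O(A)$ steps, which is exponential in $L$.

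\subsection{Centerpoints}

The following classical result holds for lists with repetitions.

\begin{thm}[\cite{Rad46}]\label{thm:rado}
For every list of $s$ points in $\R^d$, there is a point $y$ in their convex hull such that every closed halfspace containing $y$ contains at least $s/(d+1)$ members of the list.
\end{thm}

We only need this property for halfspaces whose normal belongs to $\Phi$.

\primitive{\textsc{Center}$(z^1,\dots,z^s)$}{Given points $z^1,\dots,z^s\in P$, return a point $y\in P$ such that, for every slot $u$, at least $s/(d+1)$ indices $l$ satisfy $u(z^l)\ge u(y)$.}

To implement it, let $\theta_u$ be the $\ceil{s/(d+1)}$-th largest of $u(z^1),\dots,u(z^s)$. For every $i\in[n]$, choose $y_i$ as a vertex of
\[
\{z\in K_i:\ip{\varphi}{z}\le\theta_{(i,\varphi)}\text{ for all }\varphi\in\Phi\}.
\]
This polytope is nonempty by Theorem~\ref{thm:rado}, and it has a constant number of variables and constraints. The next lemma follows by considering a slot at which $\err(y)$ is attained.

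\begin{lem}\label{lem:center}
Let $y=\textsc{Center}(z^1,\dots,z^s)$. If $\err(y)>t$, then there is a slot $u$ such that $\err_u(z^l)>t$ for at least $s/(d+1)$ indices $l$.
\end{lem}

\section{Recursive Search with Centerpoints}\label{sec:search}

In this section, we present the algorithm for the hidden point problem (Algorithm~\ref{alg:search}). Its recursion has depth
\[
D:=\floor{\log_2N}+1.
\]
A call at depth $j\in\{0,\dots,D\}$ receives a \emph{history} $X=(x^0,\dots,x^{j-1})$, which lists the points currently proposed by its ancestors. It also receives a positive weight for every expert.

\subsection{Experts}

A \emph{bid} is a pair $(u,a)$ of a slot $u$ and an integer $a\in[-A,A]$. It should be read as a guess that $u(h)$ is close to $a$. Its \emph{score} at a point $x$ is $u(x)-a$.

A \emph{rule} is either the symbol $\bot$, or a triple $(l,u,a)$ in which $0\le l<D$ and $(u,a)$ is a bid. In a call at depth $j$, the rule $\bot$ and the rules $(l,u,a)$ with $l<j$ are \emph{active}. Every active rule has an integer \emph{threshold}, given by
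\[
\tau(\bot):=T-1,\qquad \tau(l,u,a):=\floor{u(x^l)}-a-1.
\]

\begin{defi}
An \emph{expert} $e$ consists of a sequence of $k$ bids $(u_1,a_1),\dots,(u_k,a_k)$ and a rule $\rho$. It is active if $\rho$ is active. In this case, its \emph{options} at $x$ are the numbers
\[
0,\quad u_1(x)-a_1-\tau(\rho),\quad\dots,\quad u_k(x)-a_k-\tau(\rho),
\]
and its \emph{utility} $V_e(x)$ is their maximum. It \emph{claims} the slot $u_s$ at $x$ if the option of the bid $(u_s,a_s)$ equals $V_e(x)$. An inactive expert has utility $0$ and claims no slot.
\end{defi}

The constant $k$ is fixed in Section~\ref{sec:algorithm}. Let $\Ecal$ be the set of all experts, so that $\log|\Ecal|=O(L)$. By claiming $u$, an expert predicts that $u$ decreases when we pass from $x$ to a better point.

\begin{defi}
Let $x,y\in P$. An expert $e$ \emph{wins} on $(x,y)$ if $V_e(x)>0$ and $u(y)<u(x)$ for every slot $u$ which it claims at $x$. It \emph{loses} on $(x,y)$ if $u(y)>u(x)$ for some slot $u$ which it claims at $x$.
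\end{defi}

An expert cannot both win and lose, but it may do neither. In particular, inactive experts do neither.

\subsection{Balanced Proposals}

The proposals are obtained by convex minimization.

\primitive{\textsc{Propose}$(X,w)$}{Given a history $X$ and weights $w\in\R^\Ecal_{>0}$, return a minimizer of $\Psi(x):=\sum_{e\in\Ecal}w_eV_e(x)$ over $P$.}

We now define the odds. For a set $I$ of rows of $M$, let
\[
G_I:=\{g\in\R^d:M_Ig\le0\},\qquad
Q_I:=\Big\{c\in\R^\Phi_{\ge0}:\sum_{\varphi\in\Phi}c_\varphi\ip{\varphi}{g}\ge0\text{ for all }g\in G_I\Big\}.
\]
Each $Q_I$ is a rational polyhedral cone, so it is generated by finitely many nonnegative integer vectors. Fix such generators for every $I$. Let $\kappa\ge1$ be an integer which is at least the coordinate sum of every generator. Note that $\kappa$ depends only on $\Phi$ and $M$.

The next lemma bounds the weight of the winners, no matter which point $y$ is compared with the proposal.

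\begin{lem}[Balance Lemma]\label{lem:balance}
Let $x=\textsc{Propose}(X,w)$ and $y\in P$. The total weight of the experts who win on $(x,y)$ is at most $\kappa$ times the total weight of those who lose.
\end{lem}

\begin{proof}
Since $x$ minimizes $\Psi$ over $P$, some subgradient of $\Psi$ at $x$ has nonnegative inner product with $z-x$ for all $z\in P$. The subgradients of $V_e$ are the convex combinations of the gradients of its maximal options. Hence, there are numbers $\lambda_{e,u}\ge0$ with the following properties. We have $\lambda_{e,u}=0$ unless $e$ claims $u$. We have $\sum_u\lambda_{e,u}\le1$, with equality if $V_e(x)>0$. Finally, the numbers $c_u:=\sum_ew_e\lambda_{e,u}$ satisfy
\begin{equation}\label{eq:optimality}
\sum_{u\in U}c_u\big(u(z)-u(x)\big)\ge0\qquad\text{for all }z\in P.
\end{equation}

Fix $i\in[n]$, and let $I$ be the set of constraints of $K_i$ which are tight at $x_i$. For every $g\in G_I$, a small step from $x_i$ in direction $g$ stays in $K_i$. Applying \eqref{eq:optimality} to points which differ from $x$ only in block $i$, we see that $(c_{(i,\varphi)})_{\varphi\in\Phi}\in Q_I$.

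Now, let $g:=y_i-x_i\in G_I$. Let $\Phi^-$ and $\Phi^+$ consist of the $\varphi\in\Phi$ for which $\ip{\varphi}{g}$ is negative and positive respectively. We claim that
\begin{equation}\label{eq:cone}
\sum_{\varphi\in\Phi^-}c'_\varphi\le\kappa\sum_{\varphi\in\Phi^+}c'_\varphi\qquad\text{for all }c'\in Q_I.
\end{equation}
By linearity, it suffices to consider a generator $c'$ for which the left-hand side is positive. As $\sum_\varphi c'_\varphi\ip{\varphi}{g}\ge0$, some $\varphi\in\Phi^+$ has $c'_\varphi>0$. Since $c'$ is integral, the right-hand side is at least $\kappa$. The left-hand side is at most $\kappa$, which proves \eqref{eq:cone}.

Summing \eqref{eq:cone} over the blocks gives
\[
\sum_{u:\,u(y)<u(x)}c_u\le\kappa\sum_{u:\,u(y)>u(x)}c_u.
\]
Every winner contributes its whole weight to the sum on the left. Only losers contribute to the sum on the right, and each contributes at most its weight.
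\end{proof}

\begin{rem}\label{rem:curved}
The constant $\kappa$ cannot be bounded in terms of $d$ alone. If $\Phi$ contains $(m,1)$, $(-m,1)$ and $(0,-m)$, then these vectors are in equilibrium with coefficients $m$, $m$ and $2$. The direction $(0,-1)$ decreases the first two, so \eqref{eq:cone} requires $\kappa\ge m$. This is why we cannot handle a Euclidean block by approximating it with finer and finer polytopes.
\end{rem}

Accordingly, we define the \emph{multiplier} of an expert $e$ on $(x,y)$ as
\[
\beta_e(x,y):=\begin{cases}
1+\frac1{2\kappa},&\text{if $e$ wins,}\\
\frac12,&\text{if $e$ loses,}\\
1,&\text{otherwise.}
\end{cases}
\]
By the Balance Lemma, $\sum_e\beta_e(x,y)w_e\le\sum_ew_e$ whenever $x=\textsc{Propose}(X,w)$ and $y\in P$.

\subsection{The Search Algorithm}\label{sec:algorithm}

We use the constants
\begin{equation}\label{eq:constants}
\begin{gathered}
B:=4^{d+1},\qquad \delta:=\frac1{2B},\qquad k:=48B\kappa,\qquad C:=2B^{k+1},\\
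\sigma:=\frac1{8\kappa(d+1)},\qquad \chi:=\frac\sigma6,\qquad r:=\frac{6C+3/\chi}{\sigma}.
\end{gathered}
\end{equation}
A call at depth $j<D$ performs $r_j$ \emph{rounds}, where
\[
r_0:=\frac{3\ceil{\log_2|\Ecal|}+1}{\sigma},\qquad r_j:=r\quad\text{for }0<j<D.
\]
The initial call has the empty history and gives weight $1$ to every expert. The weights are passed by value.

\begin{algorithm}[htbp]
\caption{Recursive search: $X=(x^0,\dots,x^{j-1})$ history, $w$ weights of the experts}
\label{alg:search}
\begin{algorithmic}[1]
\Procedure{Search}{$X,w$}
  \If{$j=D$}
    \State \Return $(\textsc{Center}(X),w)$
  \EndIf
  \For{$s=1$ \textbf{to} $r_j$}
    \State $x\gets\textsc{Propose}(X,w)$
    \State $(z,w')\gets\textsc{Search}((X,x),w)$
    \State $y^s\gets\textsc{Improve}(z)$
    \State $w_e\gets(1-\chi)\,\beta_e(x,y^s)\,w_e+\chi\,w'_e$ for all $e\in\Ecal$ \label{line:update}
  \EndFor
  \State \Return $(\textsc{Center}(y^1,\dots,y^{r_j}),w)$
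\EndProcedure
\end{algorithmic}
\end{algorithm}

In Line~\ref{line:update}, the multipliers refer to the history $X$ of the current call. All weights remain positive. Moreover, no call or round increases the total weight. This follows by induction on the recursion, because the update is a convex combination of two vectors whose totals are at most that of $w$. In particular, every weight is at most $|\Ecal|$ at all times.

\begin{thm}\label{thm:correctness}
The initial call of Algorithm~\ref{alg:search} returns a point of error at most $T$.
\end{thm}

\para{Number of rounds}
Since $r$ is a constant and $r_0=O(L)$, the total number of rounds over all calls is at most
\begin{equation}\label{eq:rounds}
r_0\,r^D\le r_0\,r\,N^{\log_2r}=n^{O(1)}L.
\end{equation}
Each round uses \textsc{Improve} once.

\section{Gains of the True Experts}\label{sec:analysis}

We fix a run of the algorithm and prove Theorem~\ref{thm:correctness}. The objects in this section depend on $h$, and are used only in the analysis.

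The \emph{true bid} on a slot $u$ is $b_u:=(u,\floor{u(h)})$. Its score at $x$ lies in the interval
\begin{equation}\label{eq:score}
[\err_u(x),\err_u(x)+1).
\end{equation}
The \emph{true rules} are $\bot$ and the rules $(l,b_u)$. An active true rule $\rho$ has a \emph{target} $t$, which is $T$ if $\rho=\bot$, and $\err_u(x^l)$ if $\rho=(l,b_u)$. In both cases,
\begin{equation}\label{eq:threshold}
t-2<\tau(\rho)<t.
\end{equation}

The next definition pairs a target with a distribution which favours the slots at which the history often misses this target.

\begin{defi}\label{def:admissible}
Consider a call at depth $j$. Let $p$ be a probability distribution on $U$, and let $\rho$ be an active true rule with target $t\ge T$. For a slot $u$, let $v(u)$ be the number of indices $l<j$ with $\err_u(x^l)>t$. The pair $(p,\rho)$ is \emph{admissible} for the call if
\[
p(u)\ge\frac{B^{v(u)}}{2^jN}\qquad\text{for all }u\in U.
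\]
The call \emph{fails} for this pair if it returns a point of error greater than $t$.
\end{defi}

To an admissible pair, we associate a measure $\nu$ on rules, given by
\[
\nu(\rho):=1,\qquad \nu(l,b_u):=2^{j-l}p(u)\quad\text{for }j\le l<D\text{ and }u\in U,
\]
and zero elsewhere. The \emph{test measure} $\mu$ of the pair gives mass
\[
p(u_1)\cdots p(u_k)\,\nu(\rho')
\]
to the expert with bids $b_{u_1},\dots,b_{u_k}$ and rule $\rho'$, and mass zero to all other experts. Its total mass is at most $3$. The active experts in its support are exactly those with rule $\rho$, and they have total mass $1$. When the weights change from $w$ to $\tilde w$, the \emph{$\mu$-gain} is
\[
\sum_{e\in\Ecal}\mu(e)\ln\frac{\tilde w_e}{w_e}.
\]
The $\mu$-gain of a call is the sum of the $\mu$-gains of its rounds.

We first show that the recursion is deep enough.

\begin{lem}\label{lem:leaf}
A call at depth $D$ does not fail for any admissible pair.
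\end{lem}

\begin{proof}
Suppose that it fails for $(p,\rho)$. By Lemma~\ref{lem:center}, some slot $u$ has $v(u)\ge D/(d+1)$. Then $B^{v(u)}\ge4^D$, so $p(u)\ge2^D/N>1$. This is a contradiction.
\end{proof}

Next, consider a call at depth $j<D$, with an admissible pair $(p,\rho)$, target $t$ and test measure $\mu$. Consider one of its rounds. Let $x$ be the proposal, $z$ the point returned by the recursive call, and $y=\textsc{Improve}(z)$.

Partition $[0,1)$ into consecutive half-open intervals, one of length $p(u)$ for each slot $u$, in nonincreasing order of $\err_u(x)$. For $\alpha\in[0,1)$, let $\pi(\alpha)$ be the slot whose interval contains $\alpha$, and let $q(\alpha):=\err_{\pi(\alpha)}(x)$. The function $q$ is nonincreasing. We say that the round is
\begin{itemize}
\item \emph{accurate} if $\err(z)\le t$;
\item \emph{informative} if $t<\err(z)\le q(\delta)$;
\item \emph{poor} if $\err(z)>\max\{t,q(\delta)\}$.
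\end{itemize}

In the first two types of rounds, we estimate the gain from the multipliers alone.

\begin{lem}\label{lem:good}
The $\mu$-gain of an accurate round is at least $-\sigma$. The $\mu$-gain of an informative round is at least $\frac1{4\kappa}-\sigma$.
\end{lem}

\begin{proof}
The round multiplies $w_e$ by at least $(1-\chi)\beta_e$, where $\beta_e=\beta_e(x,y)$. As $\mu$ has mass at most $3$ and $3\ln(1-\chi)\ge-6\chi=-\sigma$, the gain is at least
\[
-\sigma+\sum_e\mu(e)\ln\beta_e.
\]
Inactive experts have $\beta_e=1$. So the sum equals the expectation of $\ln\beta_e$ for a random expert $e$ with rule $\rho$, whose bids are the true bids on $k$ slots drawn independently from $p$.

Suppose that the round is accurate. Since $t\ge T$, we have $\err(y)\le t-3$. If $e$ claims $u$, then the score of $b_u$ is at least $\tau(\rho)$. By \eqref{eq:score} and \eqref{eq:threshold},
\[
\err_u(x)>\tau(\rho)-1>t-3\ge\err_u(y).
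\]
Hence $u(y)<u(x)$. So $e$ does not lose, and $\ln\beta_e\ge0$.

Now, suppose that the round is informative. Then $\err(y)\le q(\delta)-3$. The slots with $\err_u(x)\ge q(\delta)$ have total probability at least $\delta$. The probability $\xi$ that $e$ bids on none of them therefore satisfies
\[
\xi\le(1-\delta)^k\le\frac1{\delta k}=\frac1{24\kappa}.
\]
If $e$ does bid on one of them, then its largest score is at least $q(\delta)>t>\tau(\rho)$, so $V_e(x)>0$. Furthermore, every slot $u$ which it claims satisfies $\err_u(x)>q(\delta)-1>\err_u(y)$ by \eqref{eq:score}. Thus, $e$ wins. Using $\ln(1+\frac1{2\kappa})\ge\frac1{3\kappa}$, the expectation of $\ln\beta_e$ is at least
\[
\frac{1-\xi}{3\kappa}-\xi\ln2\ge\frac1{3\kappa}-2\xi\ge\frac1{4\kappa}.\qedhere
\]
\end{proof}

In a poor round, the recursive call fails for many pairs at once.

\begin{lem}\label{lem:poor}
In a poor round, there are admissible pairs for the recursive call such that it fails for each of them, and some convex combination $\bar\mu$ of their test measures satisfies $\bar\mu\le C\mu$.
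\end{lem}

\begin{proof}
Let $p_0(u)$ be the length of the part of the interval of $u$ which lies in $[0,2\delta)$. Define
\[
p'(u):=\frac{p(u)+(B-1)p_0(u)}{1+2\delta(B-1)}.
\]
This is a probability distribution. Its denominator lies between $1$ and $2$, so $p/2\le p'\le Bp$. If the whole interval of $u$ lies in $[0,2\delta)$, then $p'(u)\ge Bp(u)/2$.

For $\alpha\in[\delta,2\delta)$, let $\rho_\alpha:=(j,b_{\pi(\alpha)})$ if $q(\alpha)>t$, and $\rho_\alpha:=\rho$ otherwise. The recursive call has depth $j+1$, and its history ends with $x^j=x$. So $\rho_\alpha$ is an active true rule for it, with target
\[
t_\alpha=\max\{t,q(\alpha)\}\ge T.
\]

We check that $(p',\rho_\alpha)$ is admissible. Let $v'(u)$ be the number of indices $l\le j$ with $\err_u(x^l)>t_\alpha$. If $\err_u(x)\le t_\alpha$, then $v'(u)\le v(u)$ because $t_\alpha\ge t$, and we use $p'(u)\ge p(u)/2$. Otherwise, $v'(u)\le v(u)+1$ and $\err_u(x)>q(\alpha)$. The interval of $u$ then lies to the left of $\alpha$, so $p'(u)\ge Bp(u)/2$. In both cases, $p'(u)\ge B^{v'(u)}/(2^{j+1}N)$. Moreover, the recursive call fails for this pair, since
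\[
t_\alpha\le\max\{t,q(\delta)\}<\err(z).
\]

Let $\bar\mu$ be the average of the test measures of these finitely many pairs, for $\alpha$ uniform in $[\delta,2\delta)$. Let $\bar\nu$ be the corresponding average of the measures on rules. We have $\bar\nu(\rho)\le1=\nu(\rho)$. The probability that $\pi(\alpha)=u$ is at most $p(u)/\delta$, so
\[
\bar\nu(j,b_u)\le2Bp(u)=2B\,\nu(j,b_u).
\]
For $j<l<D$, we have $\bar\nu(l,b_u)=2^{j+1-l}p'(u)\le2B\,\nu(l,b_u)$. Hence $\bar\nu\le2B\nu$. Each of the $k$ bids contributes another factor of at most $B$, which gives $\bar\mu\le2B^{k+1}\mu=C\mu$.
\end{proof}

We can now show that every failure is accompanied by a large gain.

\begin{lem}\label{lem:gain}
Suppose that a call at depth $j$ fails for an admissible pair with test measure $\mu$. Then $j<D$, and the $\mu$-gain of the call is at least $\sigma r_j$.
\end{lem}

\begin{proof}
We use downward induction on $j$. The case $j=D$ is Lemma~\ref{lem:leaf}. Let $j<D$, and let $t$ be the target of the pair.

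First, we bound the gain of a poor round. Let $w$ be the weights at its start, and let $w'$ be the weights returned by the recursive call. Take $\bar\mu$ from Lemma~\ref{lem:poor}. By the inductive hypothesis and averaging,
\[
\sum_e\bar\mu(e)\ln\frac{w'_e}{w_e}\ge\sigma r.
\]
The round multiplies $w_e$ by a factor which is at least $\chi w'_e/w_e$, and also at least $(1-\chi)/2\ge1/4$. Write $\mu$ as the sum of the nonnegative measures $\bar\mu/C$ and $\mu-\bar\mu/C$. We apply the first estimate to the former and the second estimate to the latter. Since $\bar\mu$ and $\mu$ have mass at most $3$, the $\mu$-gain of the round is at least
\[
\frac{\sigma r-3\ln(1/\chi)}{C}-3\ln4\ge6-3\ln4>1,
\]
where the first inequality uses the choice of $r$ in \eqref{eq:constants}.

Together with Lemma~\ref{lem:good}, this shows that every round gains at least $-\sigma$, and that every round which is not accurate gains at least $\frac1{4\kappa}-\sigma$. As the call fails, Lemma~\ref{lem:center} gives at least $r_j/(d+1)$ rounds $s$ with $\err(y^s)>t$. None of them is accurate. Therefore, the $\mu$-gain of the call is at least
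\[
r_j\Big(\frac1{4\kappa(d+1)}-\sigma\Big)=\sigma r_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correctness}]
The uniform distribution and the rule $\bot$ form an admissible pair for the initial call, with target $T$. Let $\mu$ be its test measure. Every weight starts at $1$ and ends at most $|\Ecal|$. So the $\mu$-gain of the call is at most $3\ln|\Ecal|<\sigma r_0$. By Lemma~\ref{lem:gain}, the call does not fail.
\end{proof}

\section{Implementing the Search in Polynomial Time}\label{sec:implementation}

There are exponentially many experts, so their weights have to be stored implicitly. As in the case of the cube \cite{Ope26,Fea26}, we group together experts which have behaved identically. We use two standard results.

\begin{thm}[\cite{Bar94}]\label{thm:barvinok}
In fixed dimension, the integer points of a rational polytope given by inequalities can be counted in polynomial time.
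\end{thm}

The sum of a coordinate over the integer points can be computed as well. Indeed, if $a_s\ge-A$ on the polytope, then the sum of $a_s+A$ is the number of integer pairs $(a,m)$ with $a$ in the polytope and $1\le m\le a_s+A$.

\begin{thm}[{\cite[Chapter~6]{GLS88}}]\label{thm:gls}
Let a pointed polyhedron in $\R^m$ be defined by inequalities of encoding length at most $\ell$ each, and be given by $m$, $\ell$ and a separation oracle. If a rational linear function attains its minimum on the polyhedron, then an optimal vertex can be found in oracle-polynomial time.
\end{thm}

\begin{thm}\label{thm:time}
The hidden point problem can be solved with $n^{O(1)}L$ calls to \textsc{Improve} and $L^{O(1)}$ further time.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:correctness} and \eqref{eq:rounds}, it suffices to implement each round in polynomial time.

\smallskip
\emph{Size of the weights.} Let the constant $\Lambda$ be a common denominator of $\chi$ and the three possible values of $(1-\chi)\beta_e$. After $m$ rounds have been completed anywhere in the recursion, every weight on the stack is an integer multiple of $\Lambda^{-m}$. It is also at most $|\Ecal|$. Hence, all weights have polynomial encoding length.

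\smallskip
\emph{Storing the weights.} The \emph{shape} of an expert is obtained by erasing the integers $a$ from its bids and from its rule. There are $N^k(1+DN)$ shapes. The experts of one shape are the integer points of $[-A,A]^k$ or $[-A,A]^{k+1}$. They are either all active or all inactive in a given call.

Fix a history and a point $x$. On an active shape, each of the $k+1$ options is an affine function of these integers, with an integral linear part. The signs of their pairwise differences determine the maximal options. They therefore determine the multiplier on $(x,y)$ for every $y$.

Put two experts in the same \emph{class} if they have the same shape, and had the same signs in every completed round in which they were active. All weight vectors on the stack are constant on classes. After $m$ rounds, the classes of one shape lie in distinct faces of an arrangement of $O(m)$ hyperplanes in dimension at most $k+1$. So there are $O((m+1)^{k+1})$ of them. A strict inequality with an integral linear part can be replaced by a weak one with the same integer solutions. Thus, each class is the set of integer points of an explicit polytope. To carry out Line~\ref{line:update}, we split every class by the new signs, discard empty parts using Theorem~\ref{thm:barvinok}, and update one weight per class.

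\smallskip
\emph{Computing a proposal.} Choosing one option for each active expert and taking the weighted sum gives an affine function of $x$. The function $\Psi$ is the maximum of these functions. Since bids and thresholds are integers of absolute value $O(A+T)$, all their coefficients have polynomial encoding length. Hence,
\[
\{(x,\eta):x\in P,\ \eta\ge\Psi(x)\}
\]
is a pointed polyhedron defined by inequalities of polynomial encoding length.

Given a rational $x$, temporarily split the classes by the signs at $x$, and choose a common maximal option in each part. The resulting affine function is at most $\Psi$ everywhere and equals $\Psi$ at $x$. Its coefficients are determined by the weight, the number of points and the coordinate sums of each part. They can be computed by Theorem~\ref{thm:barvinok}. This gives a separation oracle, so Theorem~\ref{thm:gls} implements \textsc{Propose}.

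\smallskip
\emph{Size of the points.} The history enters $\Psi$ only through the integers $\floor{u(x^l)}\in[-A,A]$. So one polynomial bounds the encoding length of all proposals, independently of their depth. The answers of \textsc{Improve} have polynomial length by assumption. Finally, \textsc{Center} is applied only to points of these two kinds, so its outputs have polynomial length too.
\end{proof}

\subsection{Application to Nonexpansive Maps}\label{sec:nonexpansive}

We are ready to prove the main theorem. The reduction damps $F$ slightly and then changes the unit of length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a vertex $o$ of $P$, and a positive integer $W$ with $\log W=O(L)$ which bounds the diameter of $P$ in $\|\cdot\|_\omega$. Set
\[
\gamma:=\frac1{\ceil{2W/\varepsilon}},\qquad T:=\frac4\gamma,\qquad R:=\ceil{4T/\varepsilon}.
\]
The map $F_\gamma(x):=(1-\gamma)F(x)+\gamma o$ sends $P$ to itself and contracts distances by a factor of $1-\gamma$. Let $h$ be its fixed point.

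Multiply block $i$ by $R/\omega_i$ for every $i\in[n]$. In the new coordinates, $P$ is still a product of blocks, and the unweighted norm is $R$ times the original norm. To implement \textsc{Improve}$(z)$, use one oracle call to compute a point within distance $\frac12$ of $F_\gamma(z)$. Then replace each of its components by a nearest point of the corresponding block, by solving a linear program of constant size. The resulting point $y\in P$ is within distance $1$ of $F_\gamma(z)$, and its encoding length is polynomial in $L$ independently of $z$. As $\gamma T=4$,
\[
\err(y)\le(1-\gamma)\err(z)+1\le\max\{\err(z),T\}-3.
\]

The new instance has polynomial encoding length and satisfies $\log A=O(L)$. Hence $r_0=O(L)$, and the algorithm of Theorem~\ref{thm:time} uses $n^{O(1)}L$ oracle calls and $L^{O(1)}$ time. In the original coordinates, it returns $x\in P$ with $\|x-h\|_\omega\le T/R\le\varepsilon/4$. It follows that
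\[
\|F(x)-x\|_\omega\le\|F(x)-F_\gamma(x)\|_\omega+\|F_\gamma(x)-h\|_\omega+\|h-x\|_\omega
\le\gamma W+\frac\varepsilon4+\frac\varepsilon4\le\varepsilon.\qedhere
\]
\end{proof}

\subsection{Application to Interacting Distributions}

Let $\Delta_q$ be the set of probability distributions on $[q]$, and let $\TV$ denote total variation distance. Suppose that each of $n$ agents has a response map $F_i:(\Delta_q)^n\to\Delta_q$, and that a nonnegative matrix $\Gamma$ bounds their mutual influence:
\begin{equation}\label{eq:influence}
\TV\big(F_i(x),F_i(y)\big)\le\sum_{j\in[n]}\Gamma_{ij}\TV(x_j,y_j)\qquad\text{for all }i,x,y.
\end{equation}
For example, let $F_i(x)$ be the law of the next state of agent $i$ when the current states are drawn independently from $x_1,\dots,x_n$. Replacing the $x_j$ one at a time shows that \eqref{eq:influence} holds for the matrix of Dobrushin's influence coefficients \cite{Dob70}.

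If all row sums of $\Gamma$ are at most $1-\gamma$, then iterating the responses reaches accuracy $\varepsilon$ in $O(\gamma^{-1}\log(1/\varepsilon))$ steps. The next corollary removes the dependence on $\gamma$, and includes the boundary case $\gamma=0$. No smoothness or monotonicity of the responses is needed.

\begin{cor}
Fix $q$. Suppose that \eqref{eq:influence} holds, and that we are given a positive rational vector $\omega$ with $\Gamma\omega\le\omega$. With oracle access to the responses, we can compute $x\in(\Delta_q)^n$ satisfying $\TV(F_i(x),x_i)\le\varepsilon$ for all $i\in[n]$, in time polynomial in $n$, $\log(1/\varepsilon)$ and the encoding length of $\omega$.
\end{cor}

\begin{proof}
Scale $\omega$ so that its largest entry is $1$, and round $\varepsilon$ down to a power of two. Take $\Phi=\{-1,1\}^q$ and $K_i=\Delta_q$ for all $i$. Then $|x_i-y_i|=2\TV(x_i,y_i)$. By \eqref{eq:influence},
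\[
|F_i(x)-F_i(y)|\le\sum_{j\in[n]}\Gamma_{ij}\,\omega_j\,\|x-y\|_\omega\le\omega_i\,\|x-y\|_\omega.
\]
So $F=(F_1,\dots,F_n)$ is nonexpansive. Theorem~\ref{thm:main} returns a point $x$ with $|F_i(x)-x_i|\le\omega_i\varepsilon\le\varepsilon$ for all $i$.
\end{proof}

\end{document}
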